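\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\proofstart}{\noindent{\bf Proof.\hspace{1em}}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.\hspace{1em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\title{Nearly-spanning bounded degree trees via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alon, Krivelevich and Sudakov on
nearly-spanning trees of bounded degree in expanding graphs, and of its
consequences for random and pseudo-random graphs. All of them follow from one
statement: if every set of $m$ vertices of a graph dominates at least
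$t+(d-1)(m-1)$ vertices, then the graph contains all trees on $t$ vertices
with maximum degree at most $d$. We derive this statement from Hall's marriage
theorem by an induction with two cases.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of the results of Alon, Krivelevich and
Sudakov \cite{AKS} on embedding nearly-spanning trees of bounded degree in
sparse graphs. These results concern random graphs, graphs with a large
spectral gap and, more generally, graphs with a local expansion property. We
call a graph on $n$ vertices {\em $(d,\e)$-universal} if it contains every tree
that has at most $(1-\e)n$ vertices and maximum degree at most $d$.

As usual, $G(n,p)$ is the graph on $n$ labeled vertices whose edges appear
independently with probability $p$, and an event holds {\em almost surely} if
its probability is $1-o(1)$ as $n\to\infty$. Nearly-spanning paths in
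$G(n,c/n)$, for a large constant $c$, were found by Ajtai, Koml\'os and
Szemer\'edi \cite{AjKS} and by Fernandez de la Vega \cite{FV}. The extension to
all trees of bounded degree is Theorem 1.1 of \cite{AKS}, which assumes that
$c\ge 10^6d^3\log d\,\log^2(2/\e)/\e$. We prove it in the following form.

\begin{theorem}\label{random}
Fix $d\ge2$, $0<\e<1/2$ and $c\ge 8d\log(2/\e)/\e$. Then $G(n,c/n)$ is almost
surely $(d,\e)$-universal.
\end{theorem}

An {\em $(n,D,\lambda)$-graph} is a $D$-regular graph of order $n$ whose
adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ satisfy
$|\lambda_i|\le\lambda$ for $i\ge2$. By Theorem 1.2 of \cite{AKS}, such a graph
is $(d,\e)$-universal once $D/\lambda\ge160d^{5/2}\log(2/\e)/\e$. Here too a
weaker assumption suffices.

\begin{theorem}\label{pseudo}
For $d\ge2$ and $0<\e<1/2$, every $(n,D,\lambda)$-graph with
$D/\lambda>2\sqrt d/\e$ is $(d,\e)$-universal.
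\end{theorem}

Bounds of essentially these orders of magnitude were first obtained by Balogh,
Csaba, Pei and Samotij \cite{BCPS}. Our contribution to these two theorems is
the proof.

In \cite{AKS} both results are derived from a general theorem, which we now
recall. For a set $X$ of vertices of a graph $G$, write $N_G(X)$ for the set of
vertices that have a neighbor in $X$, and $N_G[X]=X\cup N_G(X)$ for the set of
vertices {\em dominated} by $X$.

\begin{defin}
We say that $G$ is an $(\alpha,c)$-expander if $|N_G(X)|\ge c|X|$ whenever
$X\subseteq V(G)$ and $|X|\le\alpha|V(G)|$.
\end{defin}

\begin{theorem}[\cite{AKS}]\label{local}
Given $d\ge2$ and $0<\e<1/2$, put $K=20d^2\log(2/\e)/\e$. A graph $G$ with $n$
vertices, minimum degree $\delta$ and maximum degree $\Delta$ is
$(d,\e)$-universal provided that
\begin{enumerate}
\item $n\ge 480d^3\log(2/\e)/\e$;
\item $\Delta^2\le\frac1K e^{\delta/(8K)-1}$;
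\item all induced subgraphs of $G$ of minimum degree at least $\delta/(2K)$
are $\big(\frac1{2d+2},d+1\big)$-expanders.
\end{enumerate}
\end{theorem}

The original proof cuts the tree into pieces of geometrically decreasing sizes,
splits the graph by the Local Lemma, and embeds each piece by the theorem of
Friedman and Pippenger \cite{FP}. The shortest earlier route to
nearly-spanning trees that we know of uses instead Haxell's strengthening
\cite{Hax} of that theorem, as in \cite{BCPS}; see \cite{Mon,DKN} for its modern
form, the extendability method. One first passes to a subgraph in which small
sets expand. The tree is then grown leaf by leaf, subject to a system of
inequalities indexed by the small sets. The work lies in showing that some
choice of the next leaf preserves all of them. To this end one proves that the
slack in the inequalities is submodular, that sets with no slack have at most
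half of the permitted size, and that these sets are therefore closed under
unions.

Our proof needs neither these embedding theorems nor this analysis. It also
gives a cleaner statement, in which only sets of a single size appear.

\begin{theorem}\label{main}
Let $d\ge2$ and $m,t\ge1$ be integers. Let $G$ be a graph on at least $m$
vertices in which every set $W$ of exactly $m$ vertices satisfies
$$
|N_G[W]|\ge t+(d-1)(m-1)\ .
$$
Then $G$ contains every tree on $t$ vertices with maximum degree at most $d$.
\end{theorem}

Two special cases are familiar. For $m=1$ this is the greedy embedding of trees
in a graph of minimum degree $t-1$. For $d=2$ it is the criterion for long
paths that is usually proved by depth first search (see \cite{Kri}). The
applications use the following consequence.

\begin{corollary}\label{joined}
Let $d\ge2$ and $0<\e<1/2$. Suppose that a graph $G$ on $n$ vertices has an
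edge between every two disjoint sets $X,Y$ with
\begin{equation}\label{sizes}
|X|\ge\frac{\e n}{2d}\qquad\mbox{and}\qquad |Y|\ge\frac{\e n}{2}\ .
\end{equation}
Then $G$ is $(d,\e)$-universal.
\end{corollary}

\proofstart
Put $m=\lceil \e n/(2d)\rceil$. A set of $m$ vertices sends no edge to the
vertices it does not dominate, so there are fewer than $\e n/2$ of those. Since
$(d-1)(m-1)<\e n/2$, Theorem \ref{main} applies for every $t\le(1-\e)n$.
\proofend

We begin with the applications, and verify the hypothesis of Corollary
\ref{joined} for the graphs of Theorems \ref{pseudo}, \ref{random} and
\ref{local} in Sections 2, 3 and 4. Section 5 explains the embedding and proves
the one lemma it needs, and Section 6 contains the proof of Theorem \ref{main}.
We close with a few remarks. The only results used without proof are Hall's
theorem, Chernoff's inequality and the expander mixing lemma. All logarithms
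are natural.

\section{Trees in pseudo-random graphs}

By the expander mixing lemma (\cite{AS}, Corollary 9.2.5), the number of edges
between disjoint sets $X,Y$ in an $(n,D,\lambda)$-graph differs from
$D|X||Y|/n$ by at most $\lambda\sqrt{|X||Y|}$.

\proofof{Theorem \ref{pseudo}}
If disjoint sets $X,Y$ satisfy (\ref{sizes}) and no edge joins them, then
$$
\frac D\lambda\le\frac{n}{\sqrt{|X||Y|}}\le\frac{2\sqrt d}{\e}\ ,
$$
contrary to the assumption. Hence Corollary \ref{joined} applies.
\proofend

\section{Trees in random graphs}

\proofof{Theorem \ref{random}}
Put $a=\lceil\e n/(2d)\rceil$ and $b=\lceil\e n/2\rceil$, so that
$a\le b\le n/2$ for large $n$. The probability that some two disjoint sets of
sizes $a$ and $b$ are joined by no edge is at most
$$
\binom na\binom nb\Big(1-\frac cn\Big)^{ab}
\le\left[\Big(\frac{en}{b}\Big)^2e^{-ca/n}\right]^b
\le\left[\Big(\frac{2e}{\e}\Big)^2\Big(\frac\e2\Big)^4\right]^b
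\le\Big(\frac e4\Big)^{2b}=o(1)\ .
$$
Thus Corollary \ref{joined} applies almost surely.
\proofend

\section{Trees in locally expanding graphs}

We use Chernoff's inequality in the following form (see \cite{AS}, Appendix A):
a binomial random variable with mean $\mu$ is smaller than $\mu/2$ with
probability at most $e^{-\mu/8}$.

\proofof{Theorem \ref{local}}
Condition 3 applies to $G$ itself, and $n\ge2d+2$ by Condition 1. Hence single
vertices expand, and $\delta>0$.

We first find a small set $S$ in which every vertex has at least $\delta/(2K)$
neighbors. Select each vertex independently with probability $1/K$, and call a
vertex {\em poor} if fewer than $\delta/(2K)$ of its neighbors are selected. By
Chernoff's inequality and Condition 2, a given vertex is poor with probability
at most $e^{-\delta/(8K)}\le1/(K\Delta)$. Let $S$ consist of the selected
vertices and all neighbors of poor vertices. Then every vertex has at least
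$\delta/(2K)>0$ neighbors in $S$, and the expected size of $S$ is at most
$2n/K$. We may therefore fix such a set with
$$
1\le|S|\le\frac{2n}K\le\frac{\e n}{10d^2}\ .
$$

Suppose that disjoint sets $X,Y$ satisfy (\ref{sizes}) and no edge joins them.
Choose $X'\subseteq X$ with $|X'|=|S|$, and let $G_0=G[S\cup X'\cup Y]$. This
graph contains $S$, so its minimum degree is at least $\delta/(2K)$. Its order
is at least $|Y|\ge5d^2|S|\ge(2d+2)|X'|$. Condition 3 now gives
$|N_{G_0}(X')|\ge(d+1)|X'|\ge3|S|$. This is impossible, since
$N_{G_0}(X')\subseteq S\cup X'$. Hence Corollary \ref{joined} applies.
\proofend

\section{Embedding plan and the matching lemma}

To prove Theorem \ref{main} we give each vertex of $G$ a supply of $d-1$
copies, one for each child that it may need. Growing a tree then amounts to
matching copies to unused vertices of $G$. We do not know in advance which
copies will have to be matched, as this depends on our earlier choices. This
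leads to the following game.

Let $H$ be a finite bipartite graph with parts $A$ and $B$. In each round an
opponent {\em requests} a vertex of $A$ that was not requested before. We must
{\em answer} at once with one of its neighbors that was not given as an answer
before. We say that $H$ {\em serves $r$ requests} if we have a strategy that
answers every sequence of at most $r$ requests.

A game of this kind was studied by Feldman, Friedman and Pippenger \cite{FFP},
and the reduction of tree embedding to it is due to Dellamonica and Kohayakawa
\cite{DK}. Our strategy imitates the proof of Hall's theorem by Halmos and
Vaughan \cite{HV}. If some small set has no neighbor to spare, we fix the
answers for all of its vertices, whether or not they will ever be requested,
and remove the set and its neighbors for good. If there is no such set, any
answer will do. Reserving answers ahead of time is also a feature of the
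algorithms in \cite{Agg,BZ}, which work under stronger expansion assumptions.

Recall Hall's theorem \cite{Hall}: if $X\subseteq A$ and $|N_H(Y)|\ge|Y|$ for
all $Y\subseteq X$, then $H$ has a matching that covers $X$. Note also that if
$H'$ is obtained from $H$ by deleting a set $X\subseteq A$ together with
$N_H(X)$, then
\begin{equation}\label{delete}
|N_{H'}(Y)|=|N_H(X\cup Y)|-|N_H(X)|\qquad
\mbox{for all }Y\subseteq A\setminus X\ .
\end{equation}

\begin{lemma}\label{game}
Let $k,r\ge1$ be integers, and let $H$ be a bipartite graph with parts $A,B$
such that

\noindent
$(i)$\, $|N_H(X)|\ge|X|$ for all $X\subseteq A$ with $|X|\le k$;

\noindent
$(ii)$\, $|N_H(X)|\ge k+r-1$ for all $X\subseteq A$ with $|X|=k$.

\noindent
Then $H$ serves $r$ requests.
\end{lemma}

\proofstart
We use induction on $k+r$. By (i) every vertex of $A$ has a neighbor, which
settles the case $r=1$. Let $r\ge2$.

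\smallskip\noindent
{\em Case 1: some non-empty $X\subseteq A$ with $|X|\le k$ has
$|N_H(X)|=|X|$.} By (ii) we have $|X|<k$. By (i) and Hall's theorem there is a
matching $M$ of $X$ onto $N_H(X)$. Delete $X$ and $N_H(X)$. By (\ref{delete}),
the remaining graph $H'$ satisfies (i) and (ii) with parameters $k-|X|$ and
$r$, so it serves $r$ requests. Answer the requests in $X$ according to $M$,
and all other requests by the strategy for $H'$.

\smallskip\noindent
{\em Case 2: every non-empty $X\subseteq A$ with $|X|\le k$ has
$|N_H(X)|\ge|X|+1$.} Answer the first request with any of its neighbors, and
delete both vertices. Every remaining subset of $A$ loses at most one neighbor.
Hence the new graph satisfies (i) and (ii) with parameters $k$ and $r-1$, and
it serves the other $r-1$ requests.
\proofend

\section{Proof of Theorem \ref{main}}

Let $T$ be a tree on $t$ vertices with maximum degree at most $d$. We may
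assume that $t\ge2$. Define a bipartite graph $H$ with parts
$A=V(G)\times\{1,\dots,d-1\}$ and $B=V(G)$ by joining each copy $(v,i)$ of $v$
to all neighbors of $v$ in $G$, {\em and also to $v$ itself}. Put
$k=(d-1)(m-1)+1$, and note that $k\le|A|$. Any $k$ elements of $A$ include
copies of at least $m$ distinct vertices. Together they therefore have at least
$t+(d-1)(m-1)=k+t-1$ neighbors in $H$.

To obtain condition (i) of the lemma we use the standard device of removing a
largest non-expanding set (see, e.g., \cite{BPS}). Let $X\subseteq A$ be a
largest set, possibly empty, with $|N_H(X)|\le|X|\le k$. Since $t\ge2$, we have
$|X|<k$. Let $H'$ be the subgraph of $H$ induced by $A'=A\setminus X$ and
$B'=B\setminus N_H(X)$, and put $k'=k-|X|$. By (\ref{delete}), every
$Y\subseteq A'$ satisfies
$$
|N_{H'}(Y)|\ \ge\ |N_H(X\cup Y)|-|X|\ \ge\
\begin{cases}
|Y|+1 & \mbox{if } 1\le|Y|\le k',\\
k'+t-1 & \mbox{if } |Y|=k',
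\end{cases}
$$
where the first bound comes from the maximality of $X$. As $A'$ is non-empty,
so is $B'$. Pick any $v_1\in B'$. After the deletion of $v_1$, the graph $H'$
satisfies the conditions of Lemma \ref{game} with parameters $k'$ and $t-1$.
Fix a strategy by which $H'-v_1$ serves $t-1$ requests. Observe that all copies
of a vertex $v\in B'$ lie in $A'$, since they are adjacent to $v$ and
$v\notin N_H(X)$.

Root $T$ at a leaf $x_1$, so that each vertex has at most $d-1$ children. List
its vertices as $x_1,\dots,x_t$, with parents before their children. We choose
distinct images $v_1,\dots,v_t\in B'$ for them in this order, starting with the
vertex $v_1$ picked above. Suppose that $j\ge2$ and that $x_j$ is the $i$-th
child of $x_h$. Then $(v_h,i)$ lies in $A'$ and has not yet been requested.
Request it, and let $v_j$ be the answer. This is a vertex of $B'$ different
from $v_1,\dots,v_{j-1}$. In particular $v_j\ne v_h$, so $v_hv_j$ is an edge of
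$G$ by the definition of $H$. After $t-1$ requests we have a copy of $T$ in
$G$.
\proofend

\section{Concluding remarks}

\begin{itemize}
\item
The theorem of Friedman and Pippenger \cite{FP} finds every tree on $t\ge 2$
vertices with maximum degree at most $d$ in any non-empty graph in which
$|N_G(X)|\ge(d+1)|X|$ for all $|X|\le2t-2$. It follows from Theorem \ref{main}
with $m=\lceil t/2\rceil$, as such a graph has more than $2t-2$ vertices and
$(d+1)m\ge t+(d-1)(m-1)$. On the other hand, their method allows leaves to be
removed again during the embedding (see \cite{DKN}), and Lemma \ref{game} does
not provide for this.

\item
For $d\ge3$, the coefficient $d-1$ in Theorem \ref{main} cannot be replaced by
a constant smaller than $d-2$. Take $m$ large, and a $(d-1)$-regular graph of
girth greater than $dm$. The edges that meet a set $W$ of $m$ vertices form a
forest, and there are at least $(d-1)m-(m-1)$ of them. Hence
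$|N_G[W]|\ge(d-2)m+2$, yet the graph contains no star with $d$ edges.

\item
It is suggested in \cite{AKS} that $c=O(d\log(1/\e))$ should be enough in
Theorem \ref{random}. Corollary \ref{joined} cannot give this. Its hypothesis
makes every set of $\lceil\e n/(2d)\rceil$ vertices dominate most of the graph,
which forces the average degree to be $\Omega(d/\e)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Agg}
A. Aggarwal, A. Bar-Noy, D. Coppersmith, R. Ramaswami, B. Schieber and
M. Sudan, Efficient routing in optical networks, {\em J. ACM} 43 (1996),
973--1001.

\bibitem{AjKS}
M. Ajtai, J. Koml\'os and E. Szemer\'edi, The longest path in a random graph,
{\em Combinatorica} 1 (1981), 1--12.

\bibitem{AKS}
N. Alon, M. Krivelevich and B. Sudakov, Embedding nearly-spanning bounded
degree trees, {\em Combinatorica} 27 (2007), 629--644.

\bibitem{AS}
N. Alon and J. H. Spencer, {\em The probabilistic method}, 2nd ed., Wiley,
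New York, 2000.

\bibitem{BPS}
I. Balla, A. Pokrovskiy and B. Sudakov, Ramsey goodness of bounded degree
trees, {\em Combin. Probab. Comput.} 27 (2018), 289--309.

\bibitem{BCPS}
J. Balogh, B. Csaba, M. Pei and W. Samotij, Large bounded degree trees in
expanding graphs, {\em Electron. J. Combin.} 17 (2010), R6.

\bibitem{BZ}
B. Bauwens and M. Zimand, Online matching games in bipartite expanders:
Hall-type results and applications to non-blocking connectors,
arXiv:2204.01936.

\bibitem{DK}
D. Dellamonica Jr. and Y. Kohayakawa, An algorithmic Friedman--Pippenger
theorem on tree embeddings and applications, {\em Electron. J. Combin.} 15
(2008), R127.

\bibitem{DKN}
N. Dragani\'c, M. Krivelevich and R. Nenadov, Rolling backwards can move you
forward: on embedding problems in sparse expanders, {\em Trans. Amer. Math.
Soc.} 375 (2022), 5195--5216.

\bibitem{FFP}
P. Feldman, J. Friedman and N. Pippenger, Wide-sense nonblocking networks,
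{\em SIAM J. Discrete Math.} 1 (1988), 158--173.

\bibitem{FV}
W. Fernandez de la Vega, Long paths in random graphs, {\em Studia Sci. Math.
Hungar.} 14 (1979), 335--340.

\bibitem{FP}
J. Friedman and N. Pippenger, Expanding graphs contain all small trees,
{\em Combinatorica} 7 (1987), 71--76.

\bibitem{Hall}
P. Hall, On representatives of subsets, {\em J. London Math. Soc.} 10 (1935),
26--30.

\bibitem{HV}
P. R. Halmos and H. E. Vaughan, The marriage problem, {\em Amer. J. Math.} 72
(1950), 214--215.

\bibitem{Hax}
P. E. Haxell, Tree embeddings, {\em J. Graph Theory} 36 (2001), 121--130.

\bibitem{Kri}
M. Krivelevich, Long paths and Hamiltonicity in random graphs,
arXiv:1507.00205.

\bibitem{Mon}
R. Montgomery, Spanning trees in random graphs, {\em Adv. Math.} 356 (2019),
106793.

\end{thebibliography}
\end{document}
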